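\documentclass{article}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1]{\paragraph{Proof of #1}}{\hfill$\square$\medskip}

\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\cterm}[3]{(#1|#2{:}\,#3)}
\newcommand{\vc}{\mathit{vc}}
\newcommand{\df}{\mathit{df}}
\newcommand{\isdef}{\mathit{def}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\und}{\mathbf{u}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HTC}{\mathit{HT}_{\!C}}

\title{A Direct Proof of the Stratification Theorem\\
for Aggregates in Hybrid ASP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aggregates in hybrid ASP can follow either the vicious circle principle or the
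definedness principle. Cabalar, Fandinno, Schaub and Wanko relate the two by a
stratification theorem, which they derive from a splitting theorem. We give a
direct proof that changes one valuation at one level and treats any number of
aggregates at once. We also show that the printed statement fails for certain
assignments and certain infinite programs, and we prove it in corrected form.
Finally, we obtain their correspondence with Ferraris' semantics, as stated, by
a single induction.
\end{abstract}

\section{Introduction}

Applications of Answer Set Programming (ASP; Lifschitz 2008) often involve
quantities that are best left to a constraint solver. The logic of
Here-and-There with constraints ($\HTC$; Cabalar et al.\ 2016) gives such hybrid
programs a semantics. It expresses aggregates through conditional terms
$\cterm{s'}{s''}{\varphi}$, which stand for $s'$ when $\varphi$ is true and for
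$s''$ when it is false (Cabalar et al.\ 2020a).

Cabalar, Fandinno, Schaub and Wanko (2020b), henceforth CFSW, study two ways to
evaluate these terms. The first, $\vc$, obeys the vicious circle principle of
Gelfond and Zhang (2019). The second, $\df$, always selects one of the two
branches. Their example
\[
x=1 \ \leftarrow\ \cterm{1}{0}{x=1}\geq 0
\]
has a stable model under $\df$ and none under $\vc$. According to their
\emph{stratification theorem} (Theorems~3 and~4),\footnote{Numbers of results
and conditions of CFSW refer to the extended version, arXiv:2003.04176.} the
choice does not matter when there is no recursion through the condition. This
connects $\df$, which extends the semantics of Ferraris (2011) by their
Theorem~5, with $\vc$, for which a translation to existing solvers is available.

The only proof of the stratification theorem that we know of is the original
one. It eliminates assignments, establishes a splitting theorem in the style of
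Lifschitz and Turner (1994), and compares partially evaluated programs, one
conditional term at a time. Apart from elementary facts about satisfaction, it
passes through eight auxiliary statements (Theorems~1 and~6, Propositions~12
and~15, Lemmas~3 and~4, and Observations~4 and~5).

In this paper, we replace these by one construction. Suppose that a valuation
$h\subset t$ refutes the stability of a model $t$ under one semantics. Take the
lowest level on which $h$ and $t$ differ, keep $h$ on that level, and use $t$
everywhere else. A check of two cases shows that the result refutes the
stability of $t$ under the other semantics.

The theorem cannot be proved exactly as printed, for two reasons. First, CFSW
describe assignments in two ways, by a defining formula and by a set of
instances, and their proof works with the instances. Contrary to their
Theorem~1, the two readings differ under $\df$. For the instances, we prove the
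theorem with no restriction on assignments. For the defining formula it is
false, and we prove it under a condition on the assigned terms that we show to
be necessary. Second, if conditional terms are switched in infinitely many
rules, a separate level mapping for each of them does not suffice, and we
require a common one. For finitely many rules, a common mapping always exists.
Theorem~5 of CFSW needs no correction, and we prove it too.

Agreement results of this kind are known in ordinary ASP. Gelfond and Zhang
(2019) give one for aggregate-stratified programs, and Harrison and Lifschitz
(2019) give one for the semantics of \textit{clingo} and ASP-Core. The idea of
confining the difference between two interpretations to a lowest part of the
dependency graph is also not ours. It is familiar from work on loops and
splitting (Ferraris, Lee and Lifschitz 2006; Ferraris et al.\ 2009), on which
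Harrison and Lifschitz draw. CFSW themselves combine two valuations along a
splitting set in their Lemma~3. Our contribution is to see that, at the lowest
level of disagreement, this step alone proves the theorem.

\section{The logic of conditional constraints}

We recall what we need from CFSW. Fix a set $\X$ of variables, a non-empty domain
$\D$ and a further symbol $\und$, read as \emph{undefined}. All of these are
\emph{basic terms}, and there may be others. \emph{Basic atoms} are expressions
over basic terms, and \emph{basic formulas} are built from basic atoms with
$\bot,\land,\lor,\to$. We write $\neg\varphi$ for $\varphi\to\bot$. A
\emph{conditional term} $\cterm{s'}{s''}{\varphi}$ consists of basic terms
$s',s''$ and a basic formula $\varphi$, its \emph{condition}. General terms,
atoms and formulas may contain conditional terms, even infinitely many. A
\emph{theory} is a set of formulas, and $\vars(\alpha)$ is the set of variables
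in an expression $\alpha$.

We count the conditions in an atom as its \emph{immediate subformulas}. Since
conditions are basic, induction on subformulas remains well founded.

A \emph{valuation} maps $\X$ to $\D\cup\{\und\}$ and is identified with the set
of its pairs $(x,d)$ with $d\in\D$. An \emph{interpretation} is a pair
$\tuple{h,t}$ of valuations with $h\subseteq t$. Each basic atom $c$ denotes a
set $\den{c}$ of valuations, subject to Condition~5 of CFSW:
\begin{itemize}
\item[(D1)] whether $v\in\den{c}$ depends only on the values of $v$ on
$\vars(c)$.
\end{itemize}
At $\tuple{h,t}$, a conditional term $s=\cterm{s'}{s''}{\varphi}$ \emph{unfolds}
in one of two ways:
\[
\vc_{\tuple{h,t}}(s)=
\begin{cases}
s' & \text{if }\tuple{h,t}\models\varphi\\
s'' & \text{if }\tuple{t,t}\not\models\varphi\\
\und & \text{otherwise}
\end{cases}
\qquad
\df_{\tuple{h,t}}(s)=
\begin{cases}
s' & \text{if }\tuple{h,t}\models\varphi\\
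s'' & \text{otherwise.}
\end{cases}
\]
A \emph{selection function} $\kappa$ chooses $\vc$ or $\df$ for each occurrence
of a conditional term. The two constant choices are also called $\vc$ and $\df$.
Unfolding all occurrences in a term or atom $\alpha$ as chosen gives the basic
term or atom $\kappa_{\tuple{h,t}}(\alpha)$.

\begin{definition}[Satisfaction]\label{def:sat}
No interpretation satisfies $\bot$, the connectives $\land$ and $\lor$ are
evaluated by their truth tables, and
\begin{enumerate}
\item $\tuple{h,t}\models_\kappa c$ iff $w\in\den{\kappa_{\tuple{w,t}}(c)}$ for
both $w\in\{h,t\}$;
\item $\tuple{h,t}\models_\kappa\varphi\to\psi$ iff, for both $w\in\{h,t\}$,
$\tuple{w,t}\models_\kappa\varphi$ implies $\tuple{w,t}\models_\kappa\psi$.
\end{enumerate}
\end{definition}

The index $\kappa$ is irrelevant for basic formulas. It is also irrelevant at
$\tuple{t,t}$, where the two unfoldings agree and the connectives are classical.
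We abbreviate $\tuple{t,t}\models\varphi$ to $t\models\varphi$ and call $t$ a
\emph{model} of $\varphi$. A model $t$ of a theory $\Gamma$ is
\emph{$\kappa$-stable} if $\tuple{h,t}\models_\kappa\Gamma$ holds for no proper
subset $h\subset t$.

The following standard facts are all the preparation we need.

\begin{lemma}\label{lem:basic}
For every interpretation $\tuple{h,t}$ and formula $\varphi$:
\begin{description}
\item[Persistence.] $\tuple{h,t}\models_\kappa\varphi$ implies
$t\models\varphi$.
\item[Negation.] $\tuple{h,t}\models_\kappa\neg\varphi$ iff
$t\not\models\varphi$.
\item[Locality.] For fixed $\kappa$, whether $\tuple{h,t}\models_\kappa\varphi$
depends only on the values of $h$ and $t$ on $\vars(\varphi)$. In particular, if
$h$ and $t$ agree there, then $\tuple{h,t}\models_\kappa\varphi$ iff
$t\models\varphi$.
\end{description}
\end{lemma}

\section{Assignments and rigid terms}

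Equality atoms obey Conditions~9 and~12 of CFSW. For $x\in\X$, $d\in\D$ and a
basic term $s$, they read:
\begin{itemize}
\item[(D2)] $v\in\den{x=d}$ iff $v(x)=d$;
\item[(D3)] if $v\in\den{s=d}$, replacing an occurrence of $s$ by $d$ in a basic
atom $c$ does not affect whether $v\in\den{c}$.
\end{itemize}
Taking $c$ to be $x=s$, we get
\begin{equation}\label{eq:value}
\text{if } v\in\den{s=d},\quad\text{then}\quad
v\in\den{x=s}\ \text{ iff }\ v(x)=d.
\end{equation}

A \emph{literal} is an atom or a negated atom. A \emph{rule} $H\leftarrow B$ is
an implication whose \emph{body} $B$ is a conjunction of literals and whose
\emph{head} $H$ is a disjunction of literals or an \emph{assignment} $x:=s$.
CFSW define the latter as $\isdef(s)\to x=s$, where $\isdef(s)$ is the atom
$s=s$. Like them, we put $\isdef(s)$ in the body, so that $x:=s\leftarrow B$
becomes
\begin{equation}\label{eq:guarded}
x=s\ \leftarrow\ B\land\isdef(s).
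\end{equation}
This is our reading unless we say otherwise. The other reading, with which their
proof works, is the set of \emph{instances}
\begin{equation}\label{eq:instances}
x=d\ \leftarrow\ B\land s=d\qquad(d\in\D).
\end{equation}
In both readings, the copies of a conditional term inherit the choice that
$\kappa$ makes for the original occurrence.

To see that the readings differ, take the integers with the usual comparisons,
all of which fail on $\und$, and consider
\begin{equation}\label{eq:bad}
x:=\cterm{1}{0}{y=1}.
\end{equation}
Let $s$ be its right-hand side, $t=\{(x,1),(y,1)\}$ and $h=\{(x,1)\}$. Under
$\df$, the term $s$ unfolds to $0$ at $\tuple{h,t}$ and to $1$ at $\tuple{t,t}$.
Thus $\tuple{h,t}$ satisfies no atom $s=d$, and so it
satisfies~\eqref{eq:instances}. It violates~\eqref{eq:guarded}, because it
satisfies $\isdef(s)$ but not $x=s$.

The property that fails here is the analogue for terms of the axiom for rigid
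functions in (Cabalar et al.\ 2026), from which we borrow the name. That paper
also translates assignments in the manner of~\eqref{eq:instances}.

\begin{definition}[Rigidity]
An occurrence of a term $s$ is \emph{rigid} under $\kappa$ if, whenever
$\tuple{h,t}\models_\kappa\isdef(s)$, there is some $d\in\D$ with
$\tuple{h,t}\models_\kappa s=d$. An assignment is rigid if its right-hand side
is.
\end{definition}

Only $\df$ can destroy rigidity. This follows from Conditions~11, 6 and~7 of
CFSW, which neither of our two theorems uses. For basic terms and atoms, they
give:
\begin{itemize}
\item[(D4)] if $v\in\den{s=s}$, then $v\in\den{s=d}$ for some $d\in\D$;
\item[(D5)] if $v\in\den{c}$ and $v\subseteq v'$, then $v'\in\den{c}$;
\item[(D6)] $v\in\den{c}$ remains true when occurrences of $\und$ in $c$ are
replaced by basic terms.\footnote{CFSW state this for one occurrence and apply
it to arbitrarily many at once in proving their Propositions~1 and~7. We read it
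in the same way.}
\end{itemize}

\begin{proposition}\label{prop:rigid}
A term is rigid under $\kappa$ if $\kappa$ chooses $\vc$ for all conditional
terms in it. In particular, basic terms are rigid.
\end{proposition}

\section{Stratified programs}

A \emph{program} is a set of rules, possibly infinite. A rule with head $x:=s$
\emph{assigns} only the variable $x$. Any other rule assigns all variables of
the unnegated atoms in its head.

\begin{definition}[Stratification]\label{def:strat}
Let $S$ be a set of occurrences of conditional terms in a program $\Pi$. Then
$\Pi$ is \emph{stratified on $S$} if there is a \emph{level mapping}
$\ell:\X\to\mathbb{N}$ such that, whenever a rule $r\in\Pi$ assigns $x$,
\begin{enumerate}
\item $\ell(y)\leq\ell(x)$ for all $y\in\vars(r)$, and
\item $\ell(y)<\ell(x)$ for all $y$ in the condition of an occurrence from $S$
in $r$.
\end{enumerate}
\end{definition}

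For $S=\{s\}$, this is the definition of CFSW with their two non-strict clauses
merged. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Pi$ be stratified on $S$. Let $\kappa$ and $\kappa'$ differ only on
occurrences that belong to $S$ or lie in negated atoms. If all assignments in
$\Pi$ are rigid under $\kappa'$, then every $\kappa'$-stable model of $\Pi$ is
$\kappa$-stable.
\end{theorem}

\begin{corollary}[Stratification theorem]\label{cor:main}
Let $\Pi$ be stratified on $S$. Let $\kappa$ and $\kappa'$ differ only on
occurrences that belong to $S$ or lie in negated atoms. Then $\Pi$ has the same
stable models under $\kappa$ and $\kappa'$ in each of the following cases:
\begin{enumerate}
\item assignments are arbitrary and are read as in~\eqref{eq:instances};
\item assignments are read as in~\eqref{eq:guarded} and are rigid under $\kappa$
and $\kappa'$.
\end{enumerate}
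\end{corollary}

Theorem~3 of CFSW corresponds to $S=\{s\}$. Their Theorem~4 corresponds to the
set $S$ of all occurrences outside negation, for which $\kappa$ and $\kappa'$
are arbitrary. By Proposition~\ref{prop:rigid}, the second case applies whenever
$\df$ is not used inside an assignment.

Rigidity cannot be dropped from that case. The program consisting
of~\eqref{eq:bad} is stratified by $\ell(y)=0$ and $\ell(x)=1$. Its model
$t=\{(x,1),(y,1)\}$ is not $\vc$-stable, since $\isdef(s)$ fails for
$h=\{(x,1)\}$. Under $\df$, on the other hand, $\isdef(s)$ always holds. So
$\tuple{h,t}\models_{\df}x:=s$ requires $h(x)=0$ if $h(y)=\und$, which
$h\subseteq t$ excludes, and $h(x)=1$ if $h(y)=1$. Hence $t$ is $\df$-stable,
although no rule assigns $y$. This refutes Theorems~3 and~4 of CFSW under
reading~\eqref{eq:guarded}. In fact, every non-rigid term leads to a
counterexample.

\begin{proposition}\label{prop:necessary}
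Let $s$ be a term that is not rigid under $\kappa$, and let $x\notin\vars(s)$.
Then $x:=s$ can be extended by basic rules to a program that is stratified on
the set of all its conditional terms and has a $\kappa$-stable model that is not
$\vc$-stable.
\end{proposition}

It remains to compare one level mapping for all of $S$ with one for each member
of $S$, as the wording of CFSW permits. For finite programs, even with infinite
aggregates, there is no difference.

\begin{proposition}\label{prop:common}
If $\Pi$ is stratified on $\{s\}$ for each $s\in S$, and only finitely many
rules contain members of $S$, then $\Pi$ is stratified on $S$.
\end{proposition}

For infinitely many rules, separate mappings are too weak. Take the program
\[
x_i=1\ \leftarrow\ \cterm{1}{0}{x_{i+1}=1}\geq 0\qquad(i\in\mathbb{N}).
\]
To stratify it on the $i$th conditional term, give level $1$ to $x_0,\dots,x_i$
and level $0$ to the rest. Let $t=\{(x_i,1)\mid i\in\mathbb{N}\}$. Under $\df$,
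all bodies hold in every interpretation, so $t$ is stable. Under $\vc$, all
bodies fail at $\tuple{\emptyset,t}$, so $t$ is not stable.

\section{The correspondence with Ferraris' semantics}

With conditions counted as subformulas, the reduct of CFSW has just two clauses.

\begin{definition}[Reduct]
If $t\not\models\varphi$, then $\varphi^t$ is $\bot$. Otherwise, $\varphi^t$
results from $\varphi$ by replacing each immediate subformula $\psi$ by
$\psi^t$. A valuation $t$ is \emph{$F$-stable} for a theory $\Gamma$ if it is a
$\subseteq$-minimal model of $\{\varphi^t\mid\varphi\in\Gamma\}$.
\end{definition}

\begin{theorem}\label{thm:ferraris}
Every theory has the same $\df$-stable and $F$-stable models.
\end{theorem}

This is Theorem~5 of CFSW. Our proof, like theirs, adapts the induction by which
Ferraris (2005) related reducts to Here-and-There. The saving here is modest.
Treating an atom as a connective applied to its conditions turns their two
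inductions into one.

\section{Discussion}

We proved the stratification theorem directly from the definition of a stable
model, without splitting or partially evaluating the program. In the absence of
assignments, the argument uses no property of constraints other than~(D1).

The same proof gives somewhat more than we stated. Levels may be ordinals, since
we only need a least level of disagreement. Moreover, variables in negated atoms
may be ignored in Definition~\ref{def:strat}, since the truth of a negated atom
depends on $t$ alone. Recursion that passes through a negated atom of a rule is
therefore harmless.

For implementations, the example~\eqref{eq:bad} matters because assigning the
value of an aggregate is a common use of conditional terms. Under $\df$, it is
reading~\eqref{eq:instances} that justifies handing a stratified program to a
solver based on $\vc$.

\section{References}
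{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Cabalar, P.; Kaminski, R.; Ostrowski, M.; and Schaub, T. 2016. An ASP semantics
for default reasoning with constraints. In \emph{Proc.\ IJCAI}.

Cabalar, P.; Fandinno, J.; Schaub, T.; and Wanko, P. 2020a. An ASP semantics for
constraints involving conditional aggregates. In \emph{Proc.\ ECAI}, 664--671.
arXiv:2002.06911.

Cabalar, P.; Fandinno, J.; Schaub, T.; and Wanko, P. 2020b. A uniform treatment
of aggregates and constraints in hybrid ASP. In \emph{Proc.\ KR}.
arXiv:2003.04176.

Cabalar, P.; Fandinno, J.; Gryzen, J.; Hansen, Z.; and Pandey, R. 2026. Answer
set programs with intensional functions and aggregates. arXiv:2612.08207.

Ferraris, P. 2005. Answer sets for propositional theories. In
\emph{Proc.\ LPNMR}.

Ferraris, P. 2011. Logic programs with propositional connectives and aggregates.
\emph{ACM Transactions on Computational Logic} 12(4).

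Ferraris, P.; Lee, J.; and Lifschitz, V. 2006. A generalization of the Lin-Zhao
theorem. \emph{Annals of Mathematics and Artificial Intelligence} 47.

Ferraris, P.; Lee, J.; Lifschitz, V.; and Palla, R. 2009. Symmetric splitting in
the general theory of stable models. In \emph{Proc.\ IJCAI}.

Gelfond, M., and Zhang, Y. 2019. Vicious circle principle, aggregates, and
formation of sets in ASP based languages. \emph{Artificial Intelligence} 275.
See also arXiv:1808.07050.

Harrison, A., and Lifschitz, V. 2019. Relating two dialects of answer set
programming. \emph{Theory and Practice of Logic Programming} 19.
arXiv:1907.12139.

Lifschitz, V. 2008. What is answer set programming? In \emph{Proc.\ AAAI}.

Lifschitz, V., and Turner, H. 1994. Splitting a logic program. In
\emph{Proc.\ ICLP}.
\par}

\appendix
\section{Proofs of results}

The proofs of the two theorems and the corollary do not use
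Propositions~\ref{prop:rigid}--\ref{prop:common}, which only delimit the
hypotheses.

\begin{proof}{Lemma~\ref{lem:basic}}
For atoms and implications, persistence is the case $w=t$ of
Definition~\ref{def:sat}. It is trivial for $\bot$ and is inherited by $\land$
and $\lor$. Next, $\tuple{h,t}\models_\kappa\neg\varphi$ says that $\varphi$
fails at both $\tuple{h,t}$ and $\tuple{t,t}$, and by persistence the second
failure implies the first. Locality follows by induction. For an atom, the
hypothesis on its conditions fixes its two unfoldings, and (D1) applies to
these. The steps for connectives are immediate.
\end{proof}

\begin{proof}{Proposition~\ref{prop:rigid}}
Let $\tuple{h,t}\models_{\vc}\isdef(s)$ and write $s_w$ for
$\vc_{\tuple{w,t}}(s)$. By (D4), $h\in\den{s_h=d}$ for some $d$. By persistence,
each conditional term unfolds at $\tuple{h,t}$ either to $\und$ or to the same
term as at $\tuple{t,t}$. Hence $h\in\den{s_t=d}$ by (D6), and
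$t\in\den{s_t=d}$ by (D5). Thus $\tuple{h,t}\models_{\vc}s=d$.
\end{proof}

\begin{proof}{Theorem~\ref{thm:main}}
Let $t$ be a model of $\Pi$ that is not $\kappa$-stable, so that
$\tuple{h,t}\models_\kappa\Pi$ for some $h\subset t$. Let $n$ be the least level
of a variable on which $h$ and $t$ differ, and put
\[
g(x)=\begin{cases}
h(x)&\text{if }\ell(x)=n\\
t(x)&\text{otherwise.}
\end{cases}
\]
Then $g\subset t$, and $g$ agrees with $h$ on all levels up to and
including~$n$. We show that $\tuple{g,t}\models_{\kappa'}r$ for each $r\in\Pi$,
so that $t$ is not $\kappa'$-stable.

\emph{Case 1: $r$ assigns a variable of level $n$.} All variables of $r$ have
level at most $n$, so $\tuple{g,t}\models_\kappa r$ by locality. The condition
of an occurrence from $S$ in $r$ has only variables of level below $n$. By
locality, it holds at $\tuple{g,t}$ iff it holds at $\tuple{t,t}$, so $\vc$ and
$\df$ unfold that occurrence alike. Any other occurrence on which $\kappa$ and
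$\kappa'$ differ lies in a negated atom, whose truth depends on $t$ alone. Hence
$\tuple{g,t}\models_{\kappa'}r$.

\emph{Case 2: $r$ assigns no variable of level $n$.} Then $g$ and $t$ agree on
the variables that $r$ assigns. Since $t\models r$, it suffices to derive the
head at $\tuple{g,t}$ under $\kappa'$, assuming the body there. By persistence,
$t$ satisfies the body, and thus some literal $L$ of the head. If $L$ is a
negated atom, it holds at $\tuple{g,t}$ by the negation property. If $L$ is an
atom of a disjunctive head, all its variables are assigned, and it holds at
$\tuple{g,t}$ by locality. Otherwise, $L$ is the head $x=s$
of~\eqref{eq:guarded}. The body then contains $\isdef(s)$, so rigidity gives
$\tuple{g,t}\models_{\kappa'}s=d$ for some $d$. By~\eqref{eq:value} at $t$, we
have $g(x)=t(x)=d$. By~\eqref{eq:value} at $g$, it follows that
$\tuple{g,t}\models_{\kappa'}x=s$.
\end{proof}

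\begin{proof}{Corollary~\ref{cor:main}}
For the second case, apply Theorem~\ref{thm:main} in both directions. In the
first case, each instance~\eqref{eq:instances} assigns only $x$, and its
variables and conditions are those of the original rule. So the same level
mapping stratifies the instantiated program on the set of all copies of members
of $S$. This program has no assignments, and the second case applies to it.
\end{proof}

\begin{proof}{Proposition~\ref{prop:necessary}}
Let $\tuple{h,t}$ satisfy $\isdef(s)$ under $\kappa$, but no atom $s=d$. By
(D4), there are $d,e\in\D$ with $h\in\den{\kappa_{\tuple{h,t}}(s)=d}$ and
$t\models s=e$. By locality, we may assume $h(x)=t(x)=e$. Since
$\tuple{h,t}\not\models_\kappa s=e$, we have $d\neq e$ and $h\neq t$. Extend
$x:=s$ by
\begin{align*}
&y=h(y) &&\text{for all $y\neq x$ with $h(y)\neq\und$,}\\
&y=t(y)\leftarrow z=t(z) &&\text{for all $y,z$ on which $h$ and $t$ differ.}
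\end{align*}
Level $1$ for $x$ and level $0$ for all other variables stratify this program,
and $t$ is a model of it by~\eqref{eq:value} and (D2).

An interpretation $\tuple{g,t}$ satisfies the added rules iff, outside $x$, the
valuation $g$ equals $h$ or equals $t$. In both cases it satisfies $\isdef(s)$
under $\kappa$. By~\eqref{eq:value}, the assignment then requires $g(x)=d$ in
the first case, which contradicts $g\subseteq t$. In the second case it requires
$g(x)=e$, that is, $g=t$. So $t$ is $\kappa$-stable.

Under $\vc$, the term $s$ is rigid by Proposition~\ref{prop:rigid}. Since
$h(x)=t(x)$, the argument of Case~2 above shows that $\tuple{h,t}$ satisfies
$x:=s$. It also satisfies the added rules, so $t$ is not $\vc$-stable.
\end{proof}

\begin{proof}{Proposition~\ref{prop:common}}
Let $\ell_s$ stratify $\Pi$ on $\{s\}$, and write $y\preceq x$ if
$\ell_s(y)\leq\ell_s(x)$ for all $s\in S$. From each rule that contains a member
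of $S$, pick one assigned variable, if there is any. These form a finite set
$Z$. Put $\ell(x)=|\{z\in Z\mid z\preceq x\}|$.

Let $r$ assign $x$ and let $y\in\vars(r)$. Then $y\preceq x$, so each $z$
counted for $y$ is counted for $x$, and $\ell(y)\leq\ell(x)$. If $y$ lies in the
condition of some $s\in S$ in $r$, the variable $z$ picked from $r$ satisfies
$z\preceq x$ and $\ell_s(y)<\ell_s(z)$. It is counted for $x$ but not for $y$,
so $\ell(y)<\ell(x)$.
\end{proof}

\begin{proof}{Theorem~\ref{thm:ferraris}}
For $h\subseteq t$, we show by induction on $\varphi$ that
\begin{equation}\label{eq:reduct}
\tuple{h,t}\models_{\df}\varphi\quad\text{iff}\quad h\models\varphi^t.
\end{equation}
If $t\not\models\varphi$, the left side fails by persistence, and the right side
fails because $\varphi^t=\bot$. So let $t\models\varphi$, in which case the
requirements for $w=t$ in Definition~\ref{def:sat} are met. If $\varphi$ is a
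conjunction, disjunction or implication, both sides apply the same truth table
to values that agree by the induction hypothesis. If $\varphi$ is an atom, the
hypothesis on its conditions shows that $\df_{\tuple{h,t}}(\varphi)$ and
$\df_{\tuple{h,h}}(\varphi^t)$ are the same basic atom. Both sides then say that
$h$ belongs to its denotation.

Now $t$ is $\df$-stable for $\Gamma$ iff $h=t$ is the one and only subset of $t$
for which the left side of~\eqref{eq:reduct} holds for all $\varphi\in\Gamma$.
It is $F$-stable iff the same is true of the right side.
\end{proof}

\end{document}
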